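\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tw}{tw}
\newcommand{\fp}{\chi_\ell^{\bullet}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\title{Optimally flexible list coloring of graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{fractional packing} of a graph with lists of size $n$ is a random proper list coloring in which every vertex takes each of its colors with probability $\frac1n$. Its existence guarantees that a $\frac1n$-fraction of any set of color requests can be granted. Lists of size $k+1$ always admit a fractional packing for graphs of treewidth $k\le2$, by a theorem of Bradshaw, Masa\v{r}\'ik, and Stacho, and for graphs of pathwidth $k$, by a theorem of Cambie and Cames van Batenburg.

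We prove that this statement holds for all graphs of treewidth $k$ if and only if $k\le3$. In particular, graphs of treewidth $3$ are weighted $\frac14$-flexibly $4$-choosable. For each $k\ge4$, some chordal graph of treewidth $k$ fails to be $\frac1{k+1}$-flexibly $(k+1)$-choosable, even for unweighted requests and with only $k+3$ colors in total. This number of colors is best possible.
\end{abstract}

\section{Introduction}
\subsection{Background}

Graphs are simple, and finite unless stated otherwise. An \emph{$n$-list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of $n$ colors, and an \emph{$L$-coloring} is a proper coloring from these lists. Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} studied the situation in which some vertices each request one color from their lists. The graph $G$ is \emph{$\epsilon$-flexibly $n$-choosable} if, whatever the $n$-list assignment and the requests, some $L$-coloring grants at least an $\epsilon$-fraction of the requests.

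Greedy coloring handles a $d$-degenerate graph with lists of size $d+1$. It was shown in~\cite{DNP} that lists of size $d+2$ give flexibility, and the constant was improved by Kaul, Mathew, Mudrock, and Pelsmajer~\cite{KMMP} and by Adak et al.~\cite{Adak}. The question in~\cite{DNP} of what happens with lists of size $d+1$ led to the study of special classes of degenerate graphs.

Graphs of treewidth $k$ form one of the basic $k$-degenerate classes. Bradshaw, Masa\v{r}\'ik, and Stacho~\cite{BMS} proved that graphs of treewidth $2$ are $\frac13$-flexibly $3$-choosable. For general $k$, they obtained the fraction $\frac1{k+1}$ for $(k+1)$-list assignments of a restricted form. No larger fraction is possible, because all vertices of $K_{k+1}$ may request the same color.

\subsection{Weighted requests and fractional packings}

A \emph{weighted request} puts a nonnegative weight on every pair $(v,c)$ with $c\in L(v)$, and a coloring $\phi$ collects the weights of the pairs $(v,\phi(v))$. Weighted $\epsilon$-flexibility asks for a coloring that collects an $\epsilon$-fraction of the total weight. By linear programming duality~\cite{DNP}, this is possible for all weighted requests exactly when some random $L$-coloring $\phi$ satisfies $\Pr(\phi(v)=c)\ge\epsilon$ for all such pairs.

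For an $n$-list assignment and $\epsilon=\frac1n$, such a random coloring is a \emph{fractional packing}. The least $n$ for which every $n$-list assignment of $G$ has a fractional packing is the \emph{fractional list packing number} $\fp(G)$ of Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK2}. These authors showed that $d$-degenerate graphs satisfy $\fp\le2d$~\cite{CCDK1} and can have $\fp\ge d+2$ when $d\ge2$~\cite{CCDK2}.

The theorem of~\cite{BMS} for treewidth $2$ holds with weights, so it gives $\fp\le3$. Cambie and Cames van Batenburg~\cite{CC} proved that $\fp$ is at most the pathwidth plus one. Their theorem also holds for DP-coloring, and they showed that in the DP setting pathwidth cannot be replaced by treewidth. For lists, the results of~\cite{BMS,CC} leave the following question.

\begin{question}\label{q}
Does every graph $G$ satisfy $\fp(G)\le\tw(G)+1$? Is every graph of treewidth $k$ at least $\frac1{k+1}$-flexibly $(k+1)$-choosable?
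\end{question}

\subsection{Our results}

We answer both parts of Question~\ref{q} for every value of the treewidth.

\begin{theorem}\label{thm:three}
Every graph $G$ of treewidth at most $3$ is weighted $\frac14$-flexibly $4$-choosable. In particular, $\fp(G)\le4$.
\end{theorem}

\begin{theorem}\label{thm:four}
For each $k\ge4$, there are a chordal graph $G$ of treewidth $k$, a $(k+1)$-list assignment $L$ with $k+3$ colors in total, and a set of unweighted requests, such that every $L$-coloring grants less than a $\frac1{k+1}$-fraction of the requests. In particular, $\fp(G)\ge k+2$.
\end{theorem}

The previous bound for treewidth $3$ was $\fp\le6$. To our knowledge, these graphs were not known to be $\epsilon$-flexibly $4$-choosable for any fixed $\epsilon>0$. Proposition~\ref{prop:palette} shows that $k+3$ cannot be lowered in Theorem~\ref{thm:four}. For $k\ge4$, we do not decide whether lists of size $k+1$ guarantee some smaller fraction $\epsilon(k)>0$.

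Our approach has a parallel in the work of Bradshaw, Choi, and Kostochka~\cite{BCK} on flexible DP $3$-coloring. They strengthen their induction by prescribing the exact distribution of the color at certain vertices, which lets them glue random colorings at a cut-vertex. In a $3$-tree the separators are triangles, so we prescribe an exact joint distribution for every triple of lists. The six colorings used for $2$-trees in~\cite{BMS} play a similar role for edges. We choose the distributions so that a color lying in only one list is always reducible, and this leaves nine configurations to check.

Theorem~\ref{thm:four} reverses this reasoning. As in the tightness examples of~\cite{BCK}, we add the probabilities of pairwise disjoint events. We find that uniform distributions at single vertices force many joint probabilities on the separators, and that for $k\ge4$ the forced values are inconsistent.

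\subsection{Preliminaries}

A \emph{$k$-tree} is built from $K_{k+1}$ by repeatedly adding a vertex whose neighborhood is a $k$-clique. A graph has treewidth at most $k$ if it is a subgraph of a $k$-tree. A graph is \emph{chordal} if its vertices can be ordered so that the earlier neighbors of each vertex form a clique; its treewidth is then its clique number minus one.

We write $A-p+q$ for $(A\setminus\{p\})\cup\{q\}$. In a tuple of lists, a color is \emph{private} if it lies in exactly one entry and \emph{common} if it lies in all entries. For sets $A,B$ of equal size, $\sigma_{AB}(x,y)$ is the probability that $x$ maps to $y$ under a uniformly random bijection $A\to B$ that fixes $A\cap B$ pointwise. Thus $\sigma_{AB}(x,y)$ equals $1$ if $x=y$, equals $1/|A\setminus B|$ if $x\notin B$ and $y\notin A$, and equals $0$ otherwise.

\section{The setup}
\subsection{Our framework}

Let $(A_1,\dots,A_t)$ be a tuple of lists of size $n$. A \emph{choice} is a function $\alpha$ on a set of $|\alpha|$ indices such that $\alpha(i)\in A_i$. A \emph{weighting} is a nonnegative function $w$ on choices that vanishes on non-injective choices and satisfies $w(\emptyset)=1$ and
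\begin{equation}\label{eq:sum}
\sum_{c\in A_j}w(\alpha\cup\{j\mapsto c\})=(n-|\alpha|)\,w(\alpha)
\end{equation}
whenever $\alpha(j)$ is undefined. If $t\le n$, then $w$ describes a random proper coloring of $K_t$ that extends $\alpha$ with probability $w(\alpha)(n-|\alpha|)!/n!$. Choices of size greater than $n$ have weight $0$. Hence, when $n\le3$, weightings of the four triples in a quadruple combine into a weighting of the quadruple provided that they agree on pairs.

We start from two \emph{elementary} weightings. When $n=1$, give weight $1$ to each choice of size one. When $n=2$ and all lists lie in a set of three colors, do the same, and give weight $1-\sigma_{A_iA_j}(x,y)$ to the choice $\{i\mapsto x,j\mapsto y\}$. We obtain further weightings by averaging and by the following two operations.
\begin{itemize}
\item \emph{Product.} Partition the colors into \emph{blocks} so that every list has exactly $n_b$ colors in block $b$. Given a weighting $w_b$ on each block, put $w(\alpha)=\prod_bw_b(\alpha_b)$, where $\alpha_b$ is the part of $\alpha$ with values in block $b$. Equation~\eqref{eq:sum} holds because $\sum_b(n_b-|\alpha_b|)=n-|\alpha|$. Partitions of this kind were also used in~\cite{BMS}.
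\item \emph{Identification.} Identify some colors, no two of which share a list. A weighting of the new tuple is then also a weighting of the original tuple.
\end{itemize}

Suppose that each color $c$ has a vector $v_c\in\mathbb R^n$ and that each list $A$ gives a basis, with dual basis $(f_{A,c})_{c\in A}$. A weighting is \emph{linear} if it is an average of finitely many functions of the form
\[
\alpha\mapsto\det\big(f_{A_i,\alpha(i)}(v_{\alpha(j)})\big)_{i,j}.
\]
Elementary weightings are linear; for $n=2$, take three pairwise independent vectors. Products and identifications preserve linearity, as we may take direct sums and repeat vectors.

We now define the \emph{standard weighting} of a triple $(A,B,C)$, by induction on the size of $\Gamma=A\cup B\cup C$.
\begin{itemize}
\item If no color is private, then the sets $(A\cap B)\setminus C$, $(B\cap C)\setminus A$, and $(A\cap C)\setminus B$ have equal size. Group them into blocks with one color from each set, and let every common color be a block. Take the product of the elementary weightings, and average over all groupings.
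\item If there is a private color, say $p\in A$, then \emph{eliminate} $p$ as follows. For each $q\in\Gamma\setminus A$, identify $p$ with $q$ and take the standard weighting of $(A-p+q,B,C)$. Then average over $q$.
\end{itemize}

\begin{lemma}\label{lem:standard}
The standard weighting does not depend on which private color is eliminated. It is linear, and its restriction to each pair of lists is $1-\sigma$.
\end{lemma}
\begin{proof}
We use induction on $r=|\Gamma|-n$. Let $p\in A$ and $p'$ be distinct private colors. If $p'\in A$, then eliminating both, in either order, sends $(p,p')$ to a uniformly random pair of distinct colors of $\Gamma\setminus A$.

Suppose instead that $p'\in B$, and eliminate $p$ first. With probability $\frac1r$, we identify $p$ with $p'$. Otherwise $p'$ is still private, and by induction we may eliminate it next. Then $(p,p')$ is sent to a uniformly random element of $(\Gamma\setminus A-p')\times(\Gamma\setminus B-p)$. This description is symmetric in $p$ and $p'$, which proves the first statement.

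Linearity follows from the construction. If no color is private, then the random grouping matches $A\setminus B$ with $B\setminus A$ uniformly. When we eliminate $p\in A$, a color $q\notin B$ merely renames $p$ in the pair $(A,B)$. Conditioned on $q\in B$, we match $p$ with a uniform color of $B\setminus A$ and, by induction, match the rest uniformly. In both cases we obtain $1-\sigma_{AB}$.
\end{proof}

It follows that the standard weighting is invariant under renaming colors and reordering lists. Also, a common color is a block of its own throughout the construction, so it splits off as a factor of a product.

\subsection{Our goal}

A weighting of a quadruple is \emph{good} if its restrictions to all four triples are standard. By Lemma~\ref{lem:standard}, every quadruple of lists of size $n\le3$ has a good weighting. We will prove the same for $n=4$.

\begin{theorem}\label{thm:quad}
Every quadruple of lists of size $4$ has a good weighting.
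\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:three}, assuming Theorem~\ref{thm:quad}]
We may assume that $G$ is a $3$-tree. We color it in the order of its construction so that every triangle has its standard distribution. Color the first $K_4$ according to a good weighting. When $v$ is added on a triangle $K$, take a good weighting of $K+v$, and sample the color of $v$ from it, conditioned on the colors of $K$. Since $K$ has its standard distribution, $K+v$ is distributed according to this weighting, so the three new triangles are standard. By Lemma~\ref{lem:standard} and~\eqref{eq:sum}, each choice of size one has standard weight $1$, that is, probability $\frac14$.
\end{proof}

\subsection{Some lemmas}

We need to compute standard weightings and to recognize them. The \emph{box} of $(A,B,C)$ is $(A\setminus C)\times(B\setminus A)\times(C\setminus B)$. Let $\ell_1,\ell_2,\ell_3$ be the sizes of its three sides, and let $r=|A\cup B\cup C|-n$. Write $\iota(c)=1$ if $c$ is private and $\iota(c)=0$ otherwise. The triple is \emph{mixed} if each side contains both a private and a non-private color; this does not depend on the order of the lists. A weighting is \emph{symmetric} if it is invariant under all permutations of the colors that preserve each list.

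\begin{lemma}\label{lem:formula}
Let $w$ be a linear weighting of $(A,B,C)$ that restricts to $1-\sigma$ on each pair. For distinct $x\in A$, $y\in B$, $z\in C$,
\begin{equation}\label{eq:triple}
w(x,y,z)=1-\sigma_{AB}(x,y)-\sigma_{AC}(x,z)-\sigma_{BC}(y,z)+\gamma_{ABC}(x,y,z)+\gamma_{ACB}(x,z,y),
\end{equation}
where each function $\gamma$ vanishes outside its box, and the following hold.
\begin{enumerate}
\item[(i)] Suppose that two lists share at least $n-1$ colors, or that $w$ is symmetric and the triple is not mixed. Then $w$ is standard, and on the box
\begin{equation}\label{eq:gamma}
\gamma_{ABC}(x,y,z)=\frac{\ell_1\iota(x)+\ell_2\iota(y)+\ell_3\iota(z)-r}{\ell_1\ell_2\ell_3}.
\end{equation}
\item[(ii)] Suppose that $w$ is symmetric and the triple is mixed. Then $w$ is determined by its values at those points of the two boxes that have no private color.
\end{enumerate}
\end{lemma}
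\begin{proof}
By the hypothesis on pairs, the average of $f_{A,x}(v_y)f_{B,y}(v_x)$ is $\sigma_{AB}(x,y)$. Expanding the determinant gives~\eqref{eq:triple}, where $\gamma=\gamma_{ABC}$ is the average of $f_{A,x}(v_y)f_{B,y}(v_z)f_{C,z}(v_x)$. As $f_{A,x}(v_y)=0$ for $y\in A-x$, this vanishes outside the box.

We have $\sum_{z\in C}f_{B,y}(v_z)f_{C,z}(v_x)=f_{B,y}(v_x)$, and among $z\in B\cap C$ only $z=y$ contributes. Thus the sum along a line of the box is
\[
\sum_{z\in C\setminus B}\gamma(x,y,z)=\frac{\iota(x)}{\ell_2}-\frac{1-\iota(y)}{\ell_1}.
\]
Let $\gamma_0$ be the right side of~\eqref{eq:gamma}. Since $C$ has $r-\ell_2$ private colors, $\gamma_0$ has the same line sums. By cyclic symmetry, $\delta=\gamma-\gamma_0$ sums to zero along every line in each of the three directions.

If some side has size at most one, then $\delta=0$. If $w$ is symmetric, then by averaging we may assume that $\delta$ depends only on $(\iota(x),\iota(y),\iota(z))$. The line sums then force $\delta=0$ unless the triple is mixed, in which case any one value of $\delta$ determines the rest. At a point of the box with no private color, \eqref{eq:triple} reads $w=1+\gamma$. The same reasoning applies to $\gamma_{ACB}$ and to the standard weighting, so (i) and (ii) follow.
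\end{proof}

\begin{lemma}\label{lem:mixed}
Let $w$ be the standard weighting of $(A,B,C)$.
\begin{enumerate}
\item[(i)] If $A=\{h,x,z,a\}$, $B=\{h,x,y,b\}$, $C=\{h,y,z,c\}$, then $w(x,y,z)=\frac23$. On either box, $\gamma$ equals $-\frac13,-\frac16,\frac16,\frac13$ at points with $0,1,2,3$ private colors, respectively.
\item[(ii)] If $A=\{x,x',z,a\}$, $B=\{x,x',y,b\}$, $C=\{y,z,c,c'\}$, then $w=\frac{19}{24}$ at every point of either box that has no private color.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), eliminate $a$. By Lemma~\ref{lem:formula}, identifying it with $y,b,c$ gives $(x,y,z)$ the weights $1,\frac12,\frac12$. The other values follow from the line sums and symmetry.

In (ii), all the points in question are equivalent to $(x,y,z)$. Eliminate $c$. By Lemma~\ref{lem:formula} and (i), identifying it with $x,x',a,b$ gives the weights $1,\frac23,\frac34,\frac34$.
\end{proof}

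We will use one more triple three times, namely
\[
\Theta=(\{s,s',e,y\},\ \{s,s',u,u'\},\ \{x,y,u,u'\}).
\]
It is not mixed. Up to the exchanges $s\leftrightarrow s'$ and $u\leftrightarrow u'$, equations \eqref{eq:triple} and~\eqref{eq:gamma} give its standard weights as follows. The first color labels the row, and each subscript is $12$ times the weight.
\begin{equation}\label{eq:theta}
\begin{array}{c|l}
s& s'x_2,\ s'y_6,\ s'u_8,\ ux_7,\ uy_9,\ uu'_8\\
e& sx_4,\ sy_6,\ su_7,\ ux_4,\ uy_6,\ uu'_2\\
y& sx_6,\ su_9,\ ux_6,\ uu'_6
\end{array}
\end{equation}

\section{Properties of a counterexample}

Suppose that Theorem~\ref{thm:quad} fails. Choose a counterexample $(A_1,A_2,A_3,A_4)$ whose union $\Gamma$ is as small as possible.

\subsection{Three reductions}

\begin{lemma}\label{lem:reduce}
No color is private or common, and the four lists are distinct.
\end{lemma}
\begin{proof}
Suppose that $p\in A_1$ is private. For each $q\in\Gamma\setminus A_1$, identify $p$ with $q$ and use minimality to find a good weighting. Average over $q$. The restriction to $(A_2,A_3,A_4)$ is standard. On a triple containing $A_1$, each $q$ outside the union of the triple merely renames $p$, and the remaining colors $q$ together perform the elimination of $p$. By Lemma~\ref{lem:standard}, this restriction is standard too.

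If $h$ is common, then take the product of the block $\{h\}$ with a good weighting of the lists $A_i-h$.

Finally, suppose that $A_4=A_1$. The standard weighting of $(A_1,A_2,A_3)$ is built from elementary weightings by products, identifications, and averages. Perform the same construction with the first list repeated. The restrictions to $(A_1,A_2,A_3)$ and $(A_4,A_2,A_3)$ are standard by definition, and the other two are standard by Lemma~\ref{lem:formula}(i).
\end{proof}

The \emph{type} of a color is the set of indices of the lists containing it. Let $\tau$ be the number of colors that lie in three lists. All other colors lie in two lists and the list sizes add up to $16$, so $\tau\in\{0,2,4\}$.

\subsection{The cases $\tau=0$ and $\tau=4$}

\begin{lemma}
$\tau\ne0$.
\end{lemma}
\begin{proof}
Suppose that $\tau=0$. Since the lists have equal size, complementary types occur equally often. The eight colors therefore form four complementary pairs, each of one of the \emph{kinds} $12|34$, $13|24$, $14|23$. Name the kinds $X,Y,Z$ in order of decreasing frequency. As the lists are distinct, the frequencies are $(3,1,0)$, $(2,2,0)$, or $(2,1,1)$.

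A single complementary pair is a block with an elementary weighting. We also use blocks made of two or three pairs of different kinds. For each triple of lists restricted to such a block, identify all private colors of the triple and take the standard weighting. If the block contains both kinds that separate $i$ from $j$, then the pairs of distinct colors with weight $0$ on $(A_i,A_j)$ are those of types $ih$ and $jh$, for $h\notin\{i,j\}$. Otherwise the two lists differ in one color of the block. In either case the pair weights do not depend on the third list, so we obtain a weighting of the block for all four lists.

Choose the larger blocks with the following probabilities, and let every remaining pair be a block.
\[
\begin{array}{c|l}
(3,1,0)& XY:\ \frac34;\quad \text{none}:\ \frac14\\[3pt]
(2,2,0)& XY:\ 1\\[3pt]
(2,1,1)& XYZ:\ \frac5{12};\quad XY\text{ and }XZ:\ \frac14;\quad YZ:\ \frac1{12};\quad\text{none}:\ \frac14
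\end{array}
\]
Take the product, and average over all permutations of colors of the same type. The restriction to each triple is linear and symmetric.

For two kinds with positive frequencies $p$ and $q$, the expected number of blocks containing both is $\frac{pq}{p+q}$. If these kinds separate $i$ from $j$, this is also the expected number of colors of type $ih$ that a uniform bijection $A_i\setminus A_j\to A_j\setminus A_i$ sends to type $jh$. Hence all pair weights equal $1-\sigma$, and Lemma~\ref{lem:formula}(i) settles the first two rows.

In the third row, every triple is as in Lemma~\ref{lem:mixed}(ii). A point of a box with no private color has weight $0$ if its three colors lie in an $XYZ$ block, and weight $1$ otherwise. Its average weight is $1-\frac5{12}\cdot\frac12=\frac{19}{24}$. By Lemma~\ref{lem:formula}(ii), the weighting is good.
\end{proof}

\begin{lemma}
$\tau\ne4$.
\end{lemma}
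\begin{proof}
If $\tau=4$, then $|\Gamma|=6$, and the pairs $\Gamma\setminus A_i$ are the edges of a simple graph with degrees $1,1,1,1,2,2$. This graph consists of two paths.

Suppose first that both paths have two edges. Then the lists are
\[
\{b,g,u,v\},\quad\{a,g,u,v\},\quad\{v,a,b,z\},\quad\{u,a,b,z\}.
\]
Take products of good weightings for the partitions $\{a,b,g\},\{z,u,v\}$ and $\{g,z\},\{a,b,u,v\}$, and average the two. For $i\le2<j$, the two products realize the two bijections $A_i\setminus A_j\to A_j\setminus A_i$, so all pair weights equal $1-\sigma$. Each triple has two lists that share three colors. By Lemma~\ref{lem:formula}(i), the weighting is good.

Otherwise one path is a single edge $ab$, and we may write $A_i=\{a,b\}\cup P_i$ with $P_i\subseteq A_4$ for $i\le3$. We describe a random coloring. Color index $4$ uniformly. Independently, pick a uniform pair $\{i,j\}\subseteq\{1,2,3\}$, and color it $(x,y)\in P_i\times P_j$ with probability $\frac12(1-\sigma_{P_iP_j}(x,y))$. Uncolor $i$ or $j$ if it has the color of index $4$. Give the one or two uncolored indices distinct colors from $\{a,b\}$ uniformly at random.

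Consider injective choices that avoid $a$ and $b$. Their weights are $1$ on single indices and on $\{i,4\}$, are $1-\sigma_{A_iA_j}$ on $\{i,j\}$ and on $\{i,j,4\}$, and are $0$ on $\{1,2,3\}$. These are the standard weights. For $\{i,j,4\}$ this follows from~\eqref{eq:triple}, since all three colors lie in $A_4$. For $\{1,2,3\}$ it follows by splitting off the common colors $a$ and $b$. Both weightings are invariant under $a\leftrightarrow b$. So by~\eqref{eq:sum} and induction on the number of values in $\{a,b\}$, they agree on all choices of size at most three.
\end{proof}

\subsection{The case $\tau=2$}

We now know that $\tau=2$. Suppose that the two colors lying in three lists have the same type, say $123$. Four of the other five colors lie in $A_4$, so up to symmetry the five types are $12,14,24,34,34$. We call this Case~I.

Otherwise, let the two types be $123$ and $124$. Counting list sizes shows that the other five colors are a color of type $34$ and two complementary pairs. These pairs are not both of kind $12|34$, since $A_1\ne A_2$. Up to symmetry, one has kind $13|24$, and the other has kind $12|34$ (Case~II), $14|23$ (Case~III), or $13|24$ (Case~IV).

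\begin{lemma}
Case IV does not occur.
\end{lemma}
\begin{proof}
The lists are $\{s,t,y,y'\}$, $\{s,t,x,x'\}$, $\{s,u,y,y'\}$, $\{t,u,x,x'\}$. Let $w_1$ be the product of the elementary weightings on $\{s,t,u\}$, $\{x,y\}$, and $\{x',y'\}$.

On the block $\{s,t,u,x,y\}$, give the triples $123$, $124$, $134$, $234$ their standard weightings after the identifications $u=x$, $u=y$, $x=s$, $y=t$, respectively. These agree on pairs. Indeed, the pairs $12$, $13$, $24$ differ in one color, and the other pairs are matched as follows in both triples containing them:
\[
14:\ s\mapsto x,\ y\mapsto u;\qquad 23:\ t\mapsto y,\ x\mapsto u;\qquad 34:\ s\mapsto x,\ y\mapsto t.
\]
Let $w_2$ be the product of this block with $\{x',y'\}$. Average $\frac13w_1+\frac23w_2$ over the exchanges $x\leftrightarrow x'$ and $y\leftrightarrow y'$. For the pairs $14$, $23$, $34$, the matches $s\mapsto u$, $t\mapsto u$, $s\mapsto t$ now have probability $\frac13$. By symmetry, all pair weights equal $1-\sigma$. Each triple contains the pair $13$ or $24$, so the weighting is good by Lemma~\ref{lem:formula}(i).
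\end{proof}

\begin{lemma}
Cases I, II, and III do not occur.
\end{lemma}
\begin{proof}
The lists and generators of their symmetry groups are as follows.
\begin{itemize}
\item[I.] $\{s,s',e,y\}$, $\{s,s',e,x\}$, $\{s,s',u,u'\}$, $\{x,y,u,u'\}$, with symmetries $(s\,s')$, $(u\,u')$, and $(1\,2)(x\,y)$.
\item[II.] $\{s,t,e,y\}$, $\{s,t,e,x\}$, $\{s,y,u,u'\}$, $\{t,x,u,u'\}$, with symmetries $(u\,u')$ and $(1\,2)(3\,4)(s\,t)(x\,y)$.
\item[III.] $\{s,t,a,b\}$, $\{s,t,c,d\}$, $\{s,u,a,c\}$, $\{t,u,b,d\}$, with symmetries $(1\,2)(a\,c)(b\,d)$ and $(3\,4)(s\,t)(a\,b)(c\,d)$.
\end{itemize}
Table~\ref{tab} gives a weight to each full choice. For example, the first entry gives $(y,e,s,x)$ weight $\frac4{12}$. Images under the symmetries receive the same weight, and all other full choices receive weight $0$.

\begin{table}[ht]
\centering\small
$\begin{array}{c|c|l|l|l}
&\alpha(1)\alpha(2)&\alpha(3)\alpha(4)&\text{triple }123&\text{triple }124\\ \hline
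\text{I}&ye& sx_4,\,su_4& s_{12}& x_8,u_8\\
&ys& s'x_2,\,s'u_5,\,ux_3,\,uu'_3& s'_{12},u_6& x_8,u_8\\
&ss'& ux_4,\,uy_4,\,uu'_4& u_{12}& x_8,y_8,u_4\\
&se& s'x_2,\,s'y_4,\,s'u_3,\,ux_3,\,uy_2,\,uu'_1& s'_{12},u_6& x_8,y_8,u_4\\ \hline
\text{II}&ye& st_6,\,su_3,\,ut_3,\,ux_2,\,uu'_1& s_{12},u_6& t_{12},x_4,u_4\\
&yt& sx_2,\,su_5,\,ux_3,\,uu'_3& s_{12},u_6& x_8,u_8\\
&ys& ut_6,\,ux_2,\,uu'_4& u_{12}& t_{12},x_4,u_4\\
&te& sx_6,\,su_3,\,yx_2,\,yu_3,\,ux_2& s_{12},y_8,u_2& x_{12},u_6\\
&et& sx_4,\,su_4,\,yx_2,\,yu_3,\,ux_1,\,uu'_1& s_{12},y_8,u_2& x_8,u_8\\
&ts& yx_4,\,yu_4,\,ux_4,\,uu'_2& y_{12},u_6& x_{12},u_6\\
&st& yu_4,\,ux_4,\,uu'_4& y_8,u_8& x_8,u_8\\ \hline
\text{III}&st& ab_4,\,au_2,\,cb_4,\,cd_4,\,cu_4,\,ub_4,\,ud_2& a_6,c_{12},u_6& b_{12},d_6,u_6\\
&ac& st_2,\,sb_1,\,sd_1,\,su_2,\,ut_4,\,ub_1,\,ud_1& s_6,u_6& t_6,b_2,d_2,u_2\\
&ad& st_6,\,cb_2,\,cu_2,\,ub_2& s_6,c_4,u_2& t_6,b_4,u_2\\
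&tc& sb_1,\,sd_7,\,su_4,\,ab_3,\,ad_3,\,au_2,\,ub_2,\,ud_2& s_{12},a_8,u_4& b_6,d_{12},u_6\\
&td& sb_7,\,su_5,\,ab_1,\,au_3,\,cb_2,\,cu_4,\,ub_2& s_{12},a_4,c_6,u_2& b_{12},u_{12}
\end{array}$
\caption{Good weightings. Each subscript is $12$ times a weight.}\label{tab}
\end{table}

Summing over $\alpha(4)$ or over $\alpha(3)$ gives the last two columns. These agree with~\eqref{eq:triple}, where $\gamma$ is given by~\eqref{eq:gamma} in Cases I and II and by Lemma~\ref{lem:mixed}(i) in Case III. Up to symmetry, the rows cover every choice on $\{1,2\}$ of positive standard weight.

Summing over $\alpha(2)$ gives the weights~\eqref{eq:theta} in all three cases. In Case I, $(A_1,A_3,A_4)=\Theta$. In Case II, $(A_1,A_3,A_4)$ is $\Theta$ with $(s',y)$ renamed $(y,t)$. In Case III, $(A_3,A_1,A_4)$ is $\Theta$ with $(s',e,y,u,u',x)$ renamed $(a,c,u,t,b,d)$. The sum over $\alpha(1)$ follows by symmetry. Hence all three weightings are good.
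\end{proof}

No case remains, so Theorems~\ref{thm:quad} and~\ref{thm:three} are proved.

\section{Treewidth at least $4$}
\subsection{Setup}

Let $n=k+1\ge5$, and let $\Gamma$ be a set of $n+2$ colors. In this section, a \emph{list} is an $n$-subset of $\Gamma$. An \emph{$n$-system} consists of a countable graph with such lists, a fractional packing $\phi$, and a nonempty family of $n$-cliques called \emph{bags}, subject to the following condition. For every bag $K$, vertex $v\in K$, and list $A$, there is a bag $K-v+v'$ with $L(v')=A$. When we pass to this bag, we say that we \emph{replace $v$ using $A$}.

\begin{theorem}\label{thm:system}
There is no $n$-system for $n\ge5$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:four}, assuming Theorem~\ref{thm:system}]
Let $T_0$ be an $n$-clique with arbitrary lists. Obtain $T_{j+1}$ from $T_j$ by adding, for every $k$-clique and every list $A$, a vertex with list $A$ adjacent to that clique. Each $T_j$ is a finite $k$-tree. If they all had fractional packings, then a diagonal argument would give consistent fractional packings of all $T_j$, and hence one of their union. This would be an $n$-system. So some $T_j$ has no fractional packing.

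By duality, $T_j$ has a weighted request $\omega$ of which every coloring collects less than a $\frac1n$-fraction. These are finitely many strict inequalities, so we may take $\omega$ to be integral. For each vertex $v$, add a $k$-clique $Z_v$ joined to $v$. For each $c\in L(v)$, add $\omega(v,c)$ vertices with neighborhood $Z_v$, each requesting $c$. Give all these new vertices the list $L(v)$. The resulting graph is chordal with clique number $n$, and each requesting vertex attached to $Z_v$ must take the color of $v$. Thus every coloring grants less than a $\frac1n$-fraction of the requests.
\end{proof}

To prove Theorem~\ref{thm:system}, fix an $n$-system. We write $v=c$ for the event $\phi(v)=c$, and we ignore events of probability zero, which we call \emph{null}. The \emph{mass} of an event $E$ is $m(E)=n!\Pr(E)$.

\subsection{Forced probabilities}

\begin{lemma}\label{lem:basic}
Let $S$ be a subset of a bag.
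\begin{enumerate}
\item[(i)] Every color common to the lists of a bag appears on that bag.
\item[(ii)] If $u,v\in S$ have lists $Z+x$ and $Z+y$ with $x\ne y$, then $\{u=x,\ v=y\}$ is null.
\item[(iii)] Let $v\in S$, and let $c$ lie in a list $A$ and in all lists of $S$. Then some bag contains $S-v$ and a further vertex $v'$ with list $A$ such that the events $v=c$ and $v'=c$ coincide.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the $n$ events that a given vertex takes the color are disjoint, and each has probability $\frac1n$. For (ii), replace the other vertices of the bag using $Z+x$. By (i), all $n-1$ colors of $Z$ appear, so only one vertex has a color outside $Z$. For (iii), replace the vertices outside $S$ using $A$, and then replace $v$ using $A$. By (i), both events say that $c$ is absent from the other $n-1$ vertices.
\end{proof}

An \emph{$\Omega$-bag} is a bag all of whose lists equal $\Omega$. We number its vertices by positions $1,\dots,n$, and a replacement keeps the position.

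\begin{lemma}\label{lem:swap}
Given an $\Omega$-bag, positions $i\ne j$, and colors $c\ne d$ in $\Omega$, there is an $\Omega$-bag whose coloring arises from that of the first as follows. If positions $i$ and $j$ carry $c$ and $d$ in some order, then these two colors are exchanged. Otherwise nothing changes.
\end{lemma}
\begin{proof}
Let $v_1,v_2$ be the vertices in positions $i,j$, and pick $e\notin\Omega$. Replace positions $i,j,i,j$ in turn using $\Omega-c+e$, $\Omega-d+e$, $\Omega$, $\Omega$, and call the new vertices $v_3,v_4,v_5,v_6$. The other $n-2$ vertices stay in the bag, so $\{v_5,v_6\}$ and $\{v_1,v_2\}$ carry the same pair of colors.

If this pair contains a color $f\notin\{c,d\}$, then by Lemma~\ref{lem:basic}(i), $f$ appears on every second vertex of the path $v_1\dots v_6$, and nothing changes. Otherwise $v_2,v_3,v_4,v_5$ take colors in $\{c,d\}$, $\{d,e\}$, $\{e,c\}$, $\{c,d\}$, respectively. By Lemma~\ref{lem:basic}(ii), the color shared by two consecutive sets is used on exactly one of the two vertices. Hence the events $v_2=d$, $v_3=e$, $v_4=c$, and $v_5=d$ coincide, so $v_5$ has the color of $v_2$.
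\end{proof}

\begin{lemma}\label{lem:uniform}
The $n!$ colorings of an $\Omega$-bag are equally likely.
\end{lemma}
\begin{proof}
We show by induction on $t$ that, in every $\Omega$-bag, the probability of a proper coloring of $t$ positions does not change when its colors are permuted among these positions. The case $t=1$ is trivial, and the case $t=n$ is the lemma.

Let $\alpha$ color a set $I$ of $t<n$ positions. Take $i\in I$, $j\notin I$, $c=\alpha(i)$, and $d\in\Omega\setminus\alpha(I)$. There is a coloring $\beta$ of $I$ with $\beta(i)\notin\{c,d\}$ that is as likely as $\alpha$ in every $\Omega$-bag: for $t=1$ use a third color, and for $t\ge2$ permute the colors of $\alpha$. The exchange in Lemma~\ref{lem:swap} does not affect the event $\beta$, so it preserves the probability of $\alpha$. That probability loses the term for $\alpha\cup\{j\mapsto d\}$ and gains the term for the same coloring with $c$ and $d$ transposed. The two terms are therefore equal. Since transpositions generate all permutations, the claim holds for $t+1$.
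\end{proof}

A proper list coloring of a clique is \emph{triangular} if its vertices can be ordered so that the list of each vertex contains the colors of all later vertices.

\begin{lemma}\label{lem:tri}
A triangular coloring of $t$ vertices of a bag has mass $(n-t)!$.
\end{lemma}
\begin{proof}
Let the order be $u_1,\dots,u_t$, and put $\Omega=L(u_1)$. For $j=t,\dots,2$ in turn, the color of $u_j$ lies in the lists of all $t$ current vertices. So Lemma~\ref{lem:basic}(iii) exchanges $u_j$ for a vertex with list $\Omega$ without changing the event. Finally, replace the remaining vertices using $\Omega$ and apply Lemma~\ref{lem:uniform}.
\end{proof}

We may now assume that $n=5$. Indeed, fix $n-5$ vertices of an $\Omega$-bag and a proper coloring of them, with color set $F$. Keep only the bags that contain these vertices and whose lists all contain $F$. Condition on the fixed coloring, and then delete the fixed vertices and the colors of $F$. By Lemma~\ref{lem:tri}, each remaining vertex takes each remaining color of its list with probability $4!/5!$. The result is a $5$-system.

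\subsection{Lists of size five}

Now $|\Gamma|=7$. An \emph{$xy$-vertex} is a vertex with list $\Gamma\setminus\{x,y\}$. The next three lemmas hold for every way of naming the colors $a,b,z,g,u,v,e$. In them, $P$, $P'$, and $M$ denote an $az$-vertex, a $bz$-vertex, and a $gu$-vertex, and the vertices in each statement lie in a common bag.

\begin{lemma}\label{lem:null3}
The event that $M=z$ and both $P$ and $P'$ have colors in $\{g,u\}$ is null.
\end{lemma}
\begin{proof}
Complete the bag with two $az$-vertices. By Lemma~\ref{lem:tri}, the event $\{M=z,\ P'=a\}$ has mass $6$, and so does $\{M=z,\ X=b\}$ for each of the three $az$-vertices $X$. These four events are disjoint by Lemma~\ref{lem:basic}(ii), and $m(M=z)=24$. So when $M=z$, one of the other four vertices has color $a$ or $b$. Two more have the common colors $v$ and $e$, which leaves only one vertex for $g$ and $u$.
\end{proof}

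\begin{lemma}\label{lem:null4}
\begin{enumerate}
\item[(i)] If $N$ is a $gv$-vertex, then $\{P=u,\ P'=v,\ M=z,\ N=b\}$ is null.
\item[(ii)] If $W\ne P$ is an $az$-vertex, then the event $\{P=u,\ P'=c,\ M=z,\ W=e\}$ has the same mass for $c=v$ as for $c=a$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts, we may take the bag to be $\{P,P',M,N,W\}$. Write $[c_1c_2c_3]$ for the mass of $\{P=c_1,\ P'=c_2,\ M=c_3,\ W=e\}$, and write $[c_1c_2c_3c_4]$ when we also require $N=c_4$.

The colorings $\{M=z,N=a,P=b,W=e\}$ and $\{M=z,P'=v,N=a,W=e\}$ are triangular in the order written. Therefore
\[
[bgza]+[buza]+[bvza]=1=[bvza]+[gvza]+[uvza].
\]
Lemma~\ref{lem:null3}, with $M,N,P$ in the roles of $P,P',M$, gives $[gvza]=0$. Also $[buz]=[buza]$ and $[uvz]=[uvza]+[uvzb]$. It follows that
\begin{equation}\label{eq:diff}
[uvz]-[buz]\ge[uvzb]\ge0.
\end{equation}
Replacing $N$ by a $uv$-vertex exchanges the roles of $g$ and $u$, so $[gvz]-[bgz]\ge0$. On the other hand, Lemmas~\ref{lem:tri} and~\ref{lem:basic}(ii) give
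\[
[bgz]+[buz]+[bvz]=2=[bvz]+[gvz]+[uvz].
\]
The two nonnegative differences thus add up to zero. By~\eqref{eq:diff}, $[uvz]=[buz]$ and $[uvzb]=0$. As $e$ is common to the bag, the event in (i) forces $W=e$. This proves (i).

For (ii), replace $N$ by an $az$-vertex $X$. If $W=e$ and none of $P,P',M$ has color $v$, then $X=v$. Apply Lemma~\ref{lem:tri} to triangular colorings of two of $P,P',M$, followed by $X=v$ and $W=e$. Since $[guz]=0$ by Lemma~\ref{lem:null3}, each of the following sums equals $1$:
\begin{gather*}
[buz]+[bua],\qquad[bua]+[gua],\qquad[gua]+[gub],\\
[gub]+[gab],\qquad[gab]+[uab],\qquad[uab]+[uaz].
\end{gather*}
Hence $[uaz]=[buz]=[uvz]$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $E=\{P=u,\ M=z\}$, let $X,Y$ be two further vertices, and let $c,d$ be distinct colors of $L(P)\cap L(M)$. If $d\in L(Y)$, then $m(E,\,Y=d)=\frac13m(E)$. If also $c,d\in L(X)$, then $m(E,\,X=c,\,Y=d)=\frac16m(E)$.
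\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:basic}(iii) to $Y$, and then to $X$ for the second statement. We may thus assume that the bag consists of $P$, $M$, and three $az$-vertices $W_1,W_2,W_3$. On $E$, these three carry the common colors $b,v,e$. It suffices to show that the six arrangements have equal mass.

Replace $W_1$ by a $bz$-vertex $P'$, and work within the event $E\cap\{W_3=e\}$. The color $v$ is common to both bags, so the arrangement is $(v,b,e)$ exactly when $P'=v$. By Lemma~\ref{lem:null3}, the only other possible color of $P'$ is $a$, so the arrangement is $(b,v,e)$ exactly when $P'=a$. These two events have equal mass by Lemma~\ref{lem:null4}(ii). By symmetry, so do any two arrangements that differ by a transposition.
\end{proof}

\subsection{The contradiction}

Rename the colors $1,2,3,4,a,b,z$. Let $P$, $P'$, $Q$, $Q'$ denote an $az$-vertex, a $bz$-vertex, a $12$-vertex, and a $34$-vertex in a common bag.

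\begin{lemma}\label{lem:final}
The event $\{P=1,\ Q=a,\ P'=c,\ Q'=b\}$ is null for $c\in\{3,4\}$.
\end{lemma}
\begin{proof}
By symmetry, let $c=4$. Complete the bag with a $23$-vertex $M$. Put $E=\{P'=4,\ Q'=b\}$ and $\mu=\frac16m(E)$. Lemma~\ref{lem:indep} applies to $E$, with $L(P')\cap L(Q')=\{1,2,a\}$. On $E$, the color of $M$ is $1$, $a$, or $z$. Writing $E'=E\cap\{M=z\}$, we obtain
\begin{align*}
m(E')&=6\mu-m(E,M=1)-m(E,M=a)=2\mu,\\
m(E',P=1)&=m(E,P=1)-m(E,M=a,P=1)=\mu,\\
m(E',Q=a)&=m(E,Q=a)-m(E,M=1,Q=a)=\mu.
\end{align*}
On $E'$, the color of $Q$ is $a$ or $3$, so $m(E',Q=3)=\mu$. When $E'$ holds and $Q=3$, the color of $P$ is $1$ or $2$, and Lemma~\ref{lem:null4}(i) with $(g,u,v)=(3,2,4)$ rules out $2$. Thus $E'\cap\{Q=3\}$ is contained in $E'\cap\{P=1\}$ and has the same mass. Hence $E'\cap\{P=1,\ Q=a\}$ is null. The event in the lemma forces $M=z$, so it is null too.
\end{proof}

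\begin{proof}[Proof of Theorem~\ref{thm:system}]
Take a bag consisting of $P$, $Q$, $Q'$, and two $bz$-vertices. If $P=1$, $Q=a$, and $Q'=b$, then the two $bz$-vertices have distinct colors in $\{2,3,4\}$. By Lemma~\ref{lem:final}, this event is null. Lemma~\ref{lem:indep} now gives $m(P=1,Q=a)=0$. Exchanging the names of $a$ and $z$ gives $m(P=1,Q=z)=0$. So by Lemma~\ref{lem:tri},
\[
24=m(P=1)=\sum_{c\in\{3,4,b\}}m(P=1,\,Q=c)=18,
\]
a contradiction.
\end{proof}

\subsection{Tightness of the number of colors}

With one color fewer, the probabilities forced by Lemma~\ref{lem:tri} are consistent. The count in the following proof is the one in Pitman's proof of Cayley's formula~\cite{Pitman}.

\begin{proposition}\label{prop:palette}
Let $G$ be a chordal graph with clique number at most $n$, and let $L$ be an $n$-list assignment. If the lists of each clique contain at most $n+1$ colors in total, then $L$ has a fractional packing.
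\end{proposition}
\begin{proof}
Let $K+v$ be a clique with $v\notin K$. Choose $n+1$ colors that include its lists, and let $h(u)$ be the color missing from $L(u)$. A proper coloring $\alpha$ is triangular exactly when the arcs $\alpha(u)\to h(u)$ form no directed cycle. For a triangular coloring of $K$, these arcs form a forest whose roots are the $n+1-|K|$ unused colors. An extension to $v$ is triangular exactly when $v$ takes a root other than the root of $h(v)$. So every triangular coloring of $K$ has exactly $n-|K|$ triangular extensions.

Consequently, the uniform distributions on the triangular colorings of cliques are consistent under restriction. Color the vertices of $G$ in an order witnessing chordality, each time extending the coloring of the earlier neighbors by a uniformly random triangular extension. By induction, every clique receives a uniformly random triangular coloring. In particular, every vertex receives a uniformly random color from its list.
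\end{proof}

\end{document}
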